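\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}

\title[Iterated-sumset spectra have density one]{Iterated-sumset spectra:
Density one and complete intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B13; Secondary 11P05, 11P55, 11P70}
\keywords{iterated sumsets, sumset cardinalities, relation lattices, circle method}

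\begin{document}

\begin{abstract}
Let $\Rcal(h,k)$ be the set of sizes of $h$-fold sumsets of $k$-element sets
of integers. Its largest member is $M_{h,k}=\binom{h+k-1}{k-1}$. Shin proved
that $|\Rcal(h,k)|=h^{k-1+o(1)}$ for fixed $k\geq4$, with positive density
when $k=4$. We prove the asymptotic formula
\[
 |\Rcal(h,k)|\sim\frac{h^{k-1}}{(k-1)!}\qquad\text{for every fixed }k\geq4,
\]
with a power-saving error. Thus almost every integer permitted by the trivial
bounds is a sumset size, which answers both of Shin's density questions. When
$k$ exceeds an absolute constant and $h$ is large, we show that \emph{every}
integer from $3h^2$ to $M_{h,k}$ occurs. This last statement is false for
$k=4$, and the exponent $2$ cannot be lowered below $3/2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Given a finite set $A\subset\Z$, let $hA$ be the set of sums of $h$ elements
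of $A$, repetitions allowed, and let $0A=\{0\}$. Dilation is written
$t\cdot A=\{ta:a\in A\}$. Put
\[
 \U_{h,k}=\Bigl\{u\in\Z_{\geq0}^k:\sum_tu_t=h\Bigr\},\qquad
 M_{h,k}=|\U_{h,k}|,
\]
so that $M_{h,k}=\binom{h+k-1}{k-1}$ for $h\geq0$ and $M_{h,k}=0$ for $h<0$.
Nathanson \cite{Nathanson} proposed the study of the spectrum
\[
 \Rcal(h,k)=\{|hA|:A\subset\Z,\ |A|=k\}.
\]
It is contained in the \emph{ambient interval} $[hk-h+1,M_{h,k}]\cap\Z$.
We call $M_{h,k}-|hA|$ the \emph{defect} of $A$.

Nathanson showed that $|\Rcal(h,3)|=h$, so the three-point spectrum is
sparse. Shin \cite[Theorems~1.2 and~1.3]{Shin} discovered that larger sets
behave differently:
\[
 |\Rcal(h,4)|\gg h^3,\qquad
 |\Rcal(h,k)|\geq h^{k-1}
 \exp\Bigl(-O_k\Bigl(\frac{\log h}{\log\log h}\Bigr)\Bigr)\quad(k\geq5).
\]
The following was left open \cite[Questions~12.4 and~12.5]{Shin}.

\begin{question}[Shin]\label{q:shin}
Fix $k\geq4$. Does the density of $\Rcal(h,k)$ in its ambient interval
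converge as $h\to\infty$? Is the limit $1$ for $k=4$? Is it positive for
$k\geq5$?
\end{question}

\subsection*{The fixed-cardinality density law}

The limit exists and equals $1$ in every case.

\begin{theorem}[Density one]\label{thm:density}
For every fixed $k\geq4$,
\[
 |\Rcal(h,k)|=\binom{h+k-1}{k-1}\Bigl(1+O_k\bigl(h^{-1/(k+400)}\bigr)\Bigr).
\]
\end{theorem}

For large $k$ there are no exceptions beyond a quadratic threshold.

\begin{theorem}[Complete interval]\label{thm:interval}
There is an absolute constant $k_0$ such that, for every $k\geq k_0$ and all
$h\geq h_0(k)$,
\[
 \left[3h^2,\binom{h+k-1}{k-1}\right]\cap\Z\ \subseteq\ \Rcal(h,k).
\]
In particular, $|\Rcal(h,k)|=M_{h,k}-O(h^2)$.
\end{theorem}

Together, the two theorems give a relative error $O_k(h^{-\delta})$ for all
$k\geq4$, with an absolute $\delta>0$. Theorem~\ref{thm:interval} needs both a
lower threshold and a hypothesis on $k$.

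\begin{theorem}[Two obstructions]\label{thm:obstructions}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For fixed $k\geq3$, at least $(\frac12-o(1))h^{3/2}$ members of the
ambient interval lie outside $\Rcal(h,k)$.
\item For all large $h$, one has $M_{h,4}-52\notin\Rcal(h,4)$.
\end{enumerate}
\end{theorem}

\subsection*{The cluster construction}

We choose several exponent vectors with nearly disjoint supports and require
them to represent the same sum. The defect is then an alternating sum over
their overlaps (Proposition~\ref{prop:cluster}).

One such choice, with $k-1$ vectors, has defect
\begin{equation}\label{eq:chart}
 M_{y_{01},4}+M_{y_{02},4}+M_{y_{12},4}-M_{x,4}
 +\sum_{j=3}^{k-2}\sum_{i=0}^{j-1}M_{y_{ij},j+2},
\end{equation}
where $x$ and the $y_{ij}$ vary independently in suitable ranges. The first
four terms are cubic however large $k$ is. By the circle method they represent
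almost all integers in an interval, and the remaining terms translate that
interval across the spectrum. This proves Theorem~\ref{thm:density}.

A second choice comes from lines and parabolas over a finite field. With $r$
points it produces $\gg r^2$ relations whose degrees can be prescribed
independently. That is enough to apply Waring's theorem for binomial
coefficients, and leads to Theorem~\ref{thm:interval}.

\subsection*{Relation to prior work}

The closest antecedent is \cite{Shin}. For $k=4$, the expression
\eqref{eq:chart} is Shin's defect formula, which extends one of Chen and Yang
\cite{ChenYang}. There it is subject to a coprimality condition and is
combined with an upper bound for collisions. Shin reaches larger $k$ by cyclic
suspension. The resulting sizes have divisors in prescribed ranges, and
therefore have density zero \cite[Proposition~5.11]{Shin}. Our proof of
Theorem~\ref{thm:density} removes the coprimality condition and adds points in
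a way that creates no such divisors. We do use Shin's suspension in
Theorem~\ref{thm:interval}, for a first approximation to the target size.

Rajagopal \cite{Rajagopal} determined $\Rcal(h,k)$ in the opposite regime,
where $h$ is fixed and $k$ is large. From that paper we borrow the ideas of
correcting a sumset size at successively finer scales and of obtaining small
sizes from sumsets that nearly fill an interval.
Theorem~\ref{thm:obstructions}(i) is a simple consequence of the growth
estimates of Lev \cite{Lev}, which are used to find gaps in
\cite{Rajagopal,Jung}. The most frequent sumset sizes are studied in
\cite{Shin,Awan}.

The alternating sum in Proposition~\ref{prop:cluster} is of the kind given by
the Taylor and Scarf complexes of a lattice ideal \cite{BS,PS}; we prove it by
direct counting. Section~\ref{sec:cubic} adapts Davenport's theorem on four
cubes \cite{Davenport}, with a pruning argument of Br\"udern \cite{Brudern}.
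The Waring theorem used for Theorem~\ref{thm:interval} is quoted as
Theorem~\ref{thm:waring}. It plays no part in Theorem~\ref{thm:density}.

\subsection*{Organization}

Part~\ref{part:one} develops the cluster calculus and proves
Theorem~\ref{thm:density}. Part~\ref{part:two} proves
Theorems~\ref{thm:interval} and~\ref{thm:obstructions}. Unless stated
otherwise, implied constants may depend on $k$ and on an arbitrarily small
$\eps>0$, and $h$ is large in terms of $k$.

\part{Clusters and density one}\label{part:one}

\section{Cluster calculus}

Let $m$ be an integer matrix with $k$ columns and with rows $m_i$, $i\in I$,
each of sum $h$. Negative entries are allowed. For $F\subseteq I$ with
$|F|\geq2$, define the \emph{overlap}
\[
 \mu(F)=\sum_t\min_{i\in F}m_{it}.
\]
Write $(\mathbf e_t)$ and $(\omega_i)$ for the standard bases of $\Z^k$ and
$\Z^I$, and put $\mathbf1=\sum_i\omega_i$. A \emph{root} is a vector
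$\omega_i-\omega_j$ with $i\neq j$.

\begin{definition}[Cluster]\label{def:cluster}
The matrix $m$ is a \emph{cluster} if there are distinct columns $t_0$ and
$\pi(i)$ $(i\in I)$, distinct rows $i_0,i_1$, and numbers $c\geq0$,
$\tau\geq1$ with $h-c>2k\tau$, such that $m_i$ differs by at most $\tau$ in
each coordinate from
\[
 \begin{cases}
  c\,\mathbf e_{t_0}+(h-c)\mathbf e_{\pi(i)},&i\in\{i_0,i_1\},\\
  h\,\mathbf e_{\pi(i)},&\text{otherwise}.
 \end{cases}
\]
It is \emph{primitive} if its columns together with $\mathbf1$ generate
$\Z^I$.
\end{definition}

\begin{proposition}[Exact cluster formula]\label{prop:cluster}
For every primitive cluster there is a set $A$ of $k$ integers such that
\[
 |gA|=M_{g,k}-\sum_{F\subseteq I,\ |F|\geq2}(-1)^{|F|}M_{\mu(F)-h+g,k}
 \qquad(0\leq g\leq h).
\]
\end{proposition}

\begin{proof}
Let $L$ be the lattice of vectors $\sum_i\nu_im_i$ with $\nu\in\Z^I$ and
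$\sum_i\nu_i=0$. Obtain $\bar\nu$ from $\nu$ by replacing the two coordinates
$\nu_{i_0},\nu_{i_1}$ by their sum. Definition~\ref{def:cluster} gives
\[
 \Bigl\|\sum_i\nu_im_i\Bigr\|_1\geq(h-c-k\tau)\|\nu\|_1+c\|\bar\nu\|_1.
\]
The right side exceeds $2$ when $\nu\neq0$. Hence we may identify an element
of $L$ with its coefficient vector $\nu$, and $L$ contains no
$\mathbf e_t-\mathbf e_{t'}$ with $t\neq t'$. If $\|\nu\|_1\geq4$ and
$\bar\nu\neq0$, the right side is at least $4(h-c-k\tau)+2c>2h$. Thus:
\begin{enumerate}[label=(\alph*)]
\item every nonzero element of $L$ of $\ell^1$-norm at most $2h$ is a root or
a multiple of $\varrho=\omega_{i_0}-\omega_{i_1}$.
\end{enumerate}
Moreover:
\begin{enumerate}[label=(\alph*),start=2]
\item no $w\in\Z^k$ satisfies $w-m_i\in\U_{g,k}$ for three different $i$.
\end{enumerate}
Indeed, such a $w$ dominates three rows, so its coordinate sum $g+h$ would be
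at least $3h-c-k\tau>2h$.

Suppose that $\nu\in\mathbb Q^I$ has sum zero and $\sum_i\nu_im_i\in\Z^k$.
Then $\nu$ has integral inner product with $\mathbf1$ and with every column,
so $\nu\in\Z^I$ by primitivity. Hence $L=\mathbb QL\cap\Z^k$. We can therefore
choose $a\in\Z^k$ orthogonal to $L$ but to none of the finitely many
$z\in\Z^k\setminus L$ with $\|z\|_1\leq2h$. The coordinates of $a$ are
distinct. If $A$ is the set they form, then $|gA|$ is the number of classes of
$\U_{g,k}$ modulo $L$.

Let $C$ be one class, and let $n_F(C)$ count the translates of
$\{m_i:i\in F\}$ contained in $C$. We claim that
\begin{equation}\label{eq:class}
 \sum_{|F|\geq2}(-1)^{|F|}n_F(C)=|C|-1.
\end{equation}
Translate $C$ so that it contains $0$, and pass to coefficient vectors. If $C$
lies on a line parallel to $\varrho$, then by convexity it is a run of
consecutive lattice points. Only $F=\{i_0,i_1\}$ contributes, and
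\eqref{eq:class} holds.

Otherwise all nonzero differences in $C$ are roots. If not, (a) and convexity
would give $\xi,\xi+\varrho,\xi+2\varrho\in C$. By (a) again, these three
collinear points would all be at Euclidean distance $\sqrt2$ from a point of
$C$ off their line, which is impossible. So the nonzero members of $C$ are
roots $\omega_i-\omega_j$, and any two share $i$ or share $j$. Sharing $i$ is
excluded by (b). Hence all share the same $j$, and $C$ is a translate of a
subset of $\{\omega_i:i\in I\}$. The left side of \eqref{eq:class} is now
$\sum_{l\geq2}(-1)^l\binom{|C|}l=|C|-1$, as claimed.

Finally, $w+m_i\in\U_{g,k}$ for all $i\in F$ if and only if
$w+\min_{i\in F}m_i\in\U_{\mu(F)-h+g,k}$, the minimum being coordinatewise.
Thus $\sum_Cn_F(C)=M_{\mu(F)-h+g,k}$. Sum \eqref{eq:class} over $C$.
\end{proof}

\section{A chart with four cubic terms}

Two spare parameters will make our clusters primitive without changing their
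overlaps.

\begin{lemma}[Primitive adjustment]\label{lem:primitive}
Let $a,b,c,d,r,s$ be integers of size at most $h^{O_k(1)}$, with $rs\neq0$.
There are integers $0\leq\alpha,\beta\leq h^{1/3}$ such that $(a+\alpha,b)$,
$(c,d+\beta)$ and $(r,s)$ generate $\Z^2$.
\end{lemma}

\begin{proof}
Let $0<|D|\leq h^{O_k(1)}$, and forbid one residue class modulo each prime
$p\mid D$. By inclusion--exclusion and the divisor bound,
\[
 h^{1/3}\prod_{p\mid D}(1-1/p)+O(h^\eps)\geq2
\]
integers in $[0,h^{1/3}]$ survive. So we can choose $\alpha$ with
$\gcd(a+\alpha,r)=1$ and with the minor $D=(a+\alpha)s-br$ nonzero. The other
two minors are
\[
 cs-(d+\beta)r,\qquad (a+\alpha)(d+\beta)-bc.
\]
For each $p\mid D$, at least one of them vanishes modulo $p$ for only one
class of $\beta$. Choose $\beta$ outside these classes. The three minors then
have greatest common divisor $1$.
\end{proof}

\begin{theorem}[The defect chart]\label{thm:chart}
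Fix $k\geq4$, put $n=k-2$ and $K=100k$, and let $P\geq h^{1/3}$. Consider
integers $x$ and $y_{ij}$, $0\leq i<j\leq n$. The \emph{long variable} is
$y_{12}$ if $k=4$, and $y_{0n}$ if $k\geq5$. Suppose that
\begin{gather*}
 0\leq x<y_{01},y_{02}\leq P,\qquad x+h^{1/3}\leq y_{12}\leq P,\\
 K^jP\leq y_{ij}\leq2K^jP\qquad(3\leq j\leq n),
\end{gather*}
except that the upper bound on the long variable is replaced by $h-P\log h$.
Then some set of $k$ integers has defect \eqref{eq:chart}.
\end{theorem}

\begin{proof}
\emph{The overlaps.}
Let $0\leq\alpha,\beta\leq h^{1/3}$ be integers. We first define an array $E$
with rows $0,\ldots,n$, columns $0,\ldots,n+1$, and $E_{ii}=\infty$. Its first
three rows are
\[
 \begin{pmatrix}
  \infty&y_{01}-x&0&x&0&\cdots&0\\
  0&\infty&\beta&y_{12}+\alpha-\beta&0&\cdots&0\\
  y_{02}-x&0&\infty&y_{12}-\beta&0&\cdots&0
 \end{pmatrix}.
\]
Since $y_{12}-\beta\geq x$, their overlaps are $\mu(\{i,j\})=y_{ij}$ and
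$\mu(\{0,1,2\})=x$. Let $\sigma_i$ be the sum of the finite entries of row
$i$. For $j=3,\ldots,n$ in turn, put
\[
 E_{jt}=y_{tj}+1-\sigma_t\quad(t<j),\qquad E_{j,j+1}=-1,\qquad
 E_{jt}=0\quad(t>j+1).
\]
When $n\geq3$, the finite entries of the first three rows lie in $[0,2P]$, as
do $\sigma_0,\sigma_1,\sigma_2$. Induction on $j$ gives
\[
 \tfrac12K^jP\leq E_{jt}\leq3K^jP\quad(t<j),\qquad
 0\leq\sigma_j\leq3kK^jP.
\]
So in each column $t\leq j$, the entry of row $j$ exceeds every finite entry
above it. In the columns $t>j$, all entries above row $j$ vanish.
Consequently, for $j\geq3$,
\begin{equation}\label{eq:lift}
 \mu(\{i,j\})=E_{ji}+\sigma_i-1=y_{ij},\qquad \mu(F\cup\{j\})=\mu(F)-1,
\end{equation}
whenever $i<j$ and $F\subseteq\{0,\ldots,j-1\}$ has $|F|\geq2$.

Let $D_j(z)=\sum(-1)^{|F|}z^{-\mu(F)}$, summed over
$F\subseteq\{0,\ldots,j\}$ with $|F|\geq2$. Then
\[
 D_2=z^{-y_{01}}+z^{-y_{02}}+z^{-y_{12}}-z^{-x},\qquad
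 D_j=(1-z)D_{j-1}+\sum_{i<j}z^{-y_{ij}}
\]
by \eqref{eq:lift}. The sum $\sum_F(-1)^{|F|}M_{\mu(F),k}$ is the constant
term of $D_n(z)/(1-z)^k$, and therefore equals \eqref{eq:chart}.

\emph{The cluster.}
If $k=4$, obtain $m$ from $E$ by setting $m_{ii}=h-\sigma_i$. This is a
cluster with $\pi(i)=i$, $t_0=3$, $\{i_0,i_1\}=\{1,2\}$, $c=y_{12}$ and
$\tau=O(P)$. If $k\geq5$, set instead
\[
 m_{ii}=h-\sigma_i\quad(i\geq1),\qquad m_{00}=E_{n0},\qquad
 m_{0,n+1}=h-\sigma_0-E_{n0},
\]
and keep the other entries of $E$. This is a cluster with $\pi(0)=n+1$,
$\pi(i)=i$ for $i\geq1$, $t_0=0$, $\{i_0,i_1\}=\{0,n\}$, $c=y_{0n}$ and
$\tau=O(P)$. In both cases $h-c\geq P\log h>2k\tau$. Each altered entry is the
only one altered in its column, and is maximal in that column both before and
after the change. So $m$ and $E$ have the same overlaps.

\emph{Primitivity.}
Let $b_0,\ldots,b_{n+1}\in\Z^{n+1}$ be the columns of $m$. The parameters
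$\alpha,\beta$ contribute $\alpha$ to $\sigma_1$, $-\beta$ to $\sigma_2$,
$\beta-\alpha$ to $\sigma_3$, and nothing to any other $\sigma_j$. Hence $b_0$
and $b_4,\ldots,b_{n+1}$ do not depend on them. Consider
\[
 G=\Z^{n+1}/\langle\mathbf1,b_4,\ldots,b_{n+1}\rangle.
\]
When $n\geq3$, the columns $b_4,\ldots,b_{n+1}$ impose
\[
 \omega_n=m_{0,n+1}\omega_0,\qquad
 \omega_{t-1}=\sum_{j\geq t}m_{jt}\omega_j\quad(4\leq t\leq n).
\]
These relations eliminate $\omega_n,\ldots,\omega_3$ in turn, each as a
positive multiple of $\omega_0$. The relation $\mathbf1=0$ eliminates
$\omega_1$. So for every $n\geq2$, the group $G$ is free on $\omega_0,\omega_2$,
and hence on $f=\omega_0+\omega_2$ and $f'=-\omega_0$.

Let $b_t^\circ$ be the value of $b_t$ at $\alpha=\beta=0$. In $G$,
\[
 b_1=b_1^\circ-\alpha(\mathbf1-\omega_0-\omega_2)=b_1^\circ+\alpha f,\qquad
 b_2=b_2^\circ+\beta(\mathbf1-\omega_0)=b_2^\circ+\beta f'.
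\]
Also $b_0=v\omega_0+w\omega_2=wf-(v-w)f'$, where $w=y_{02}-x>0$ and
$v\geq m_{00}>w$. All these coordinates have size at most $h^{O_k(1)}$. By
Lemma~\ref{lem:primitive} we can choose $\alpha,\beta$ so that $b_0,b_1,b_2$
generate $G$. Then $m$ is primitive, and Proposition~\ref{prop:cluster}
applies.
\end{proof}

\section{Four tetrahedral numbers}\label{sec:cubic}

Put $T(y)=\bigl((y+2)^3-(y+2)\bigr)/6$, so that $T(y)=M_{y,4}$ for integers
$y\geq0$.

\begin{proposition}[Almost all cubic defects]\label{prop:cubic}
Let $X$ be large and $U=X^{255/256}$. All but $O(X^{3-1/300})$ integers
$N\in[0,X^3/6]$ can be written as
\begin{equation}\label{eq:four}
 N=T(y_1)+T(y_2)+T(y_3)-T(y_4)
\end{equation}
with integers $0<y_4<y_3<y_2\leq U$ and $U\log X<y_1\leq X-U\log X$.
\end{proposition}

Set $Q=X^{31/32}$, $R=X^{1/8}$, and
\[
 I_1=(U\log X,X-U\log X],\quad I_2=(U/2,U],\quad I_3=(2Q,3Q],\quad I_4=(0,Q].
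\]
With $e(\theta)=\exp(2\pi i\theta)$, let
$f_i(\theta)=\sum_{y\in I_i}e(\theta T(y))$ and
$\Phi=f_1f_2f_3\overline{f_4}$. The number of solutions of \eqref{eq:four}
with $y_i\in I_i$ is $\int_{\mathbb R/\Z}\Phi(\theta)e(-N\theta)\,d\theta$.
Let $\mathfrak M$ be the union of the disjoint arcs $|\theta-a/q|\leq R/Q^3$
with $q\leq R$ and $(a,q)=1$, and let $\mathfrak m$ be its complement.

\subsection{The minor arcs}

\begin{lemma}[A mixed mean value]\label{lem:mean}
One has $\int_0^1|f_2f_3f_4|^2\ll X^\eps Q^{9/2}/U$.
\end{lemma}

\begin{proof}
Write $G=|f_3f_4|^2=\sum_l\gamma_le(l\theta)$. Then $\gamma_l\geq0$,
$\sum_l\gamma_l\ll Q^4$, and $\gamma_l=0$ unless $l\ll Q^3$. Since $y-y'$
divides $6(T(y)-T(y'))$, the divisor bound gives $\gamma_0\ll Q^{2+\eps}$.

If $y,y'\in I_2$ and $T(y)-T(y')\ll Q^3$, then $|y-y'|\leq H$ for some
$H\asymp Q^3/U^2$. Let $F_t(\theta)$ be the sum of $e(\theta(T(y+t)-T(y)))$
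over $y$ with $y,y+t\in I_2$. By orthogonality and Cauchy--Schwarz,
\[
 \int_0^1|f_2|^2G\leq U\gamma_0+2\sum_{1\leq t\leq H}\int_0^1F_tG
 \leq U\gamma_0+2\Bigl(H\gamma_0\sum_{1\leq t\leq H}\int_0^1|F_t|^2G\Bigr)^{1/2}.
\]
The last sum is the sum of $\gamma_l$ over triples $(t,y,y')$, where
\[
 2l=t(y-y')(y+y'+t+4).
\]
Triples with $y=y'$ contribute at most $HU\gamma_0$, and each $l\neq0$ arises
from $O(X^\eps)$ triples. Hence the integral is
\[
 \ll X^\eps\bigl(UQ^2+HU^{1/2}Q^2+H^{1/2}Q^3\bigr).
\]
The last term dominates, because $U^{4/5}\leq Q\leq U$.
\end{proof}

\begin{lemma}[Minor-arc mean square]\label{lem:minor}
One has $\int_{\mathfrak m}|\Phi|^2\ll Q^4X^{253/256+\eps}$.
\end{lemma}

\begin{proof}
Suppose $(a,q)=1$ and $|q\theta-a|\leq1/q$. For any interval
$J\subseteq(0,Z]$, Weyl's inequality \cite[Lemma~2.4]{Vaughan} gives
\begin{equation}\label{eq:weyl}
 \sum_{y\in J}e(\theta T(y))\ll
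 Z^{1+\eps}\Bigl(\frac1\lambda+\frac1Z+\frac\lambda{Z^3}\Bigr)^{1/4},
 \qquad \lambda=q+Z^3|q\theta-a|.
\end{equation}
For $\lambda\leq2q$ this is the usual statement. For $\lambda>2q$, apply that
statement to a Dirichlet approximation of order $2/|q\theta-a|$. This
approximation differs from $a/q$, so its denominator is
$\asymp1/|q\theta-a|\asymp Z^3/\lambda$.

Let $\mathfrak N$ be the union of the arcs $|q\theta-a|\leq X^{-2}$ with
$q\leq X$ and $(a,q)=1$. Off $\mathfrak N$, Dirichlet's theorem of order $X^2$
and \eqref{eq:weyl} give $f_1\ll X^{3/4+\eps}$. By Lemma~\ref{lem:mean}, this
region contributes
\[
 \ll X^{3/2+\eps}Q^{9/2}/U=Q^4X^{253/256+\eps}.
\]
On $\mathfrak N\cap\mathfrak m$, \eqref{eq:weyl} with $Z=X$ and with $Z=3Q$
gives
\[
 |f_1f_2|^2\ll\frac{X^{4+\eps}}{q(1+X^3|\theta-a/q|)},\qquad
 |f_3|^2\ll Q^{2+\eps}R^{-1/2}.
\]
Uniformly in $\beta$, orthogonality and the divisor bound give
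\[
 \sum_{q\leq X}\frac1q\sum_{a=1}^q|f_4(a/q+\beta)|^2
 \leq\sum_{y,y'\in I_4}\#\{q\leq X:q\mid T(y)-T(y')\}\ll XQ.
\]
Since $\int_{-1}^1(1+X^3|\beta|)^{-1}d\beta\ll X^{\eps-3}$, the contribution of
$\mathfrak N\cap\mathfrak m$ is
$\ll X^{2+\eps}Q^3R^{-1/2}=Q^4X^{31/32+\eps}$.
\end{proof}

\subsection{The singular series}

Define
\begin{gather*}
 S(a,q)=\frac1{6q}\sum_{y=1}^{6q}e\Bigl(\frac{aT(y)}q\Bigr),\\
 A(q,N)=\sum_{\substack{a\bmod q\\(a,q)=1}}
 S(a,q)^3\,\overline{S(a,q)}\,e\Bigl(-\frac{aN}q\Bigr),\qquad
 \mathfrak S(N)=\sum_{q\leq R}A(q,N).
\end{gather*}
The function $A(q,N)$ is real, and it is multiplicative in $q$ by the Chinese
remainder theorem.

\begin{lemma}\label{lem:series}
One has $\mathfrak S(N)\gg X^{-\eps}$ for all but $O(X^{3-1/20})$ integers
$N\in[0,X^3]$.
\end{lemma}

\begin{proof}
First, $S(a,p^j)\ll p^{-j/2}$ for $p\nmid a$, with an absolute constant. For
$p\geq5$, this is Weil's bound when $j=1$. When $j\geq2$ it follows by
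stationary phase \cite[Lemmas~12.2 and~12.3]{IK}, since $3t^2-1$ has only
simple roots modulo $p$. For $p=2,3$, the $p$-adic valuation of $3t^2-1$ is at
most $1$, so the sum vanishes for large $j$. Hence
\begin{equation}\label{eq:local}
 A(p^j,N)\ll p^{-j},\qquad
 \frac1q\sum_{N\bmod q}|A(q,N)|^2=\sum_{(a,q)=1}|S(a,q)|^8\ll q^{-3+\eps}.
\end{equation}

Put $\sigma(W,N)=\sum_{q\mid W}A(q,N)$. This is $W$ times the probability that
\eqref{eq:four} holds modulo $W$ for independent uniform $y_i$ modulo $6W$.
We claim that $\sigma(p^j,N)\geq p^{-3}$. For $p=2,3$, the map
$t\mapsto T(pt-2)$ is $t(4t^2-1)/3$ or $t(9t^2-1)/2$, respectively. It
permutes the residues modulo $p^j$, so $\sigma(p^j,N)\geq1/p$. For $p\geq5$,
the odd polynomial $t^3-t$ takes at least $(p+1)/3$ values modulo $p$. By
Cauchy--Davenport, sums of three values miss at most one residue. At least two
values are taken at points where the derivative is nonzero: for $p\geq7$
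there are at least five such points, and for $p=5$ take $t=0,2$. Thus
\eqref{eq:four} has a nonsingular solution modulo $p$, and Hensel's lemma
proves the claim.

By \eqref{eq:local}, also $\sigma(p^j,N)=1+O(1/p)$. Let $W$ be the least
common multiple of the positive integers up to $R$. Multiplicativity gives
\[
 \sigma(W,N)\geq(\log X)^{-O(1)},\qquad
 \sum_{q\mid W}|A(q,N)|\leq(\log X)^{O(1)}.
\]
The prime powers dividing $W$ are at most $R$. So every $q\mid W$ with $q>R$
is a product of coprime factors $q_1q_2$ with $R<q_1\leq R^2$. By
Cauchy--Schwarz and \eqref{eq:local},
\[
 \sum_{N\leq X^3}|\sigma(W,N)-\mathfrak S(N)|
 \ll X^\eps\sum_{R<q_1\leq R^2}\ \sum_{N\leq X^3}|A(q_1,N)|
 \ll X^{3+2\eps}R^{-1/2}.
\]
Hence $\mathfrak S(N)\geq\frac12\sigma(W,N)$ outside a set of the stated size.
\end{proof}

\subsection{The major arcs}

\begin{proof}[Proof of Proposition~\ref{prop:cubic}]
After discarding $O(X^2U\log X)$ integers, we may assume that
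\begin{equation}\label{eq:Nrange}
 T(U\log X)+2T(U)<N<T(X-U\log X).
\end{equation}
Let $v_i(\beta)=\int_{I_i}e(\beta T(y))\,dy$. On $\mathfrak M$, partial
summation in residue classes modulo $6q$ gives
\[
 f_i(a/q+\beta)-S(a,q)v_i(\beta)\ll q(1+X^3|\beta|)\ll X^{11/32}.
\]
The measure of $\mathfrak M$ is $O(X^{15/32-3})$. Therefore
\[
 \int_{\mathfrak M}\Phi(\theta)e(-N\theta)\,d\theta
 =\mathfrak S(N)\int_{|\beta|\leq R/Q^3}v_1v_2v_3\overline{v_4}\,
 e(-N\beta)\,d\beta+O(X^{13/16}).
\]
Since $v_1,v_2\ll(U^2|\beta|)^{-1}$, extending the last integral to
$\mathbb R$ changes it by $O(Q^5U^{-4}R^{-1})=O(Q^2X^{-308/256})$. By
\eqref{eq:Nrange}, each real $(y_2,y_3,y_4)\in I_2\times I_3\times I_4$
determines a real solution $y_1$ of \eqref{eq:four} in the interior of $I_1$.
By Fourier inversion, the completed integral equals
\[
 \int_{I_2\times I_3\times I_4}\frac{dy_2\,dy_3\,dy_4}{T'(y_1)}
 \gg\frac{UQ^2}{X^2}=Q^2X^{-257/256}=X^{239/256}.
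\]
So, outside the exceptional set of Lemma~\ref{lem:series}, the major arcs
contribute $\gg Q^2X^{-257/256-\eps}$. If such an $N$ is not represented, its
minor-arc integral has the same absolute value. By Bessel's inequality and
Lemma~\ref{lem:minor}, the number of these $N$ is
\[
 \ll X^{253/256+514/256+3\eps}=X^{3-1/256+3\eps}.\qedhere
\]
\end{proof}

\section{Proof of the density law}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
We count attained defects. The variables $(y_1,y_2,y_3,y_4)$ of
Proposition~\ref{prop:cubic} will serve as $(y_{12},y_{02},y_{01},x)$ in
Theorem~\ref{thm:chart}. For $k=4$, take $X=h$ and $P=U$; the result is then
immediate.

For $k\geq5$, take $X=P=h^{1-1/k}$. Let $\mathcal G\subseteq[0,P^3/6]$ be the
set represented in Proposition~\ref{prop:cubic}, and let $\mathcal Y$ be the
set of values of the double sum in \eqref{eq:chart} allowed by
Theorem~\ref{thm:chart}. Every member of $\mathcal G+\mathcal Y$ is a defect.
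Call a set \emph{$\Delta$-dense} in an interval if it has a member within
$\Delta$ of every point of that interval.

Fix $3\leq j\leq n=k-2$, and put $\phi(y)=M_{y,j+2}$ and $Z=K^jP$. We claim
that the sums $\phi(y_{1j})+\phi(y_{2j})$ are $O(P^{j-1/2})$-dense in an
interval of length $\gg P^{j+1}$. On $[Z,2Z]$, the first and second
differences of $\phi$ have orders $P^j$ and $P^{j-1}$. For an integer
$u\in[5Z/4,7Z/4]$, the sequence $\phi(u+v)+\phi(u-v)$, $v=0,1,\ldots$, starts
at $2\phi(u)$ and increases in steps of order $(v+1)P^{j-1}$. It passes
$2\phi(u+1)$ at some $v\ll P^{1/2}$. Varying $u$ proves the claim.

The mesh $O(P^{j+1/2})$ at level $j+1$ is smaller than the length
$\gg P^{j+1}$ at level $j$. By induction, the sums of these pairs over levels
$3,\ldots,n$ are $O(P^{5/2})$-dense in an interval of length $\gg P^{k-1}$.
Fix all the other variables of the double sum except $y_{0n}$. Consecutive
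values of $M_{y_{0n},k}$ differ by $O(h^{k-2})=o(P^{k-1})$, and $y_{0n}$ runs
up to $h-P\log h$. Hence $\mathcal Y$ is $O(P^{5/2})$-dense in
\[
 [CP^{k-1},\ M_{h,k}-CPh^{k-2}\log h]
\]
for some $C=C(k)$.

Cut this interval into blocks of length $P^3/6$. For each block, choose
$y\in\mathcal Y$ within $O(P^{5/2})$ of its left end. Then $y+\mathcal G$
contains all but $O(P^{3-1/300})$ integers of the block. The number of
unattained defects in $[0,M_{h,k}]$ is therefore
\[
 \ll h^{k-1}P^{-1/300}+Ph^{k-2}\log h
 \ll h^{k-1}\bigl(h^{-1/375}+h^{-1/k}\log h\bigr).\qedhere
\]
\end{proof}

\part{Complete intervals and obstructions}\label{part:two}

\section{Quadratically many prescribed relations}

\begin{proposition}[The line--parabola cluster]\label{prop:design}
Let $q$ be a prime, $r=5q^2$ and $s=q^3(q-1)/2$. There is $c_q\in(0,1)$ with
the following property. For $h$ large in terms of $q$, and arbitrary integers
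$-1\leq y_1,\ldots,y_s\leq c_qh$, some set $B$ of $r$ integers satisfies
\[
 |gB|=M_{g,r}-\sum_{i=1}^sM_{y_i-h+g,r}\qquad(0\leq g\leq h).
\]
\end{proposition}

\begin{proof}
The rows are indexed by $2q^2$ curves in $\mathbb F_q^2$: the \emph{lines},
which are the graphs of $at+b$, and the \emph{parabolas}, which are the graphs
of $t^2+at+b$. Two curves of the same kind share at most one point. A line and
a parabola share at most two, and exactly $q^2\binom q2=s$ such pairs share
two. Call these pairs \emph{secant}, and index the given integers by them,
writing $y_{uv}$ for the line $u$ and the parabola $v$.

Put $Y=\lfloor c_qh\rfloor+1$ and $\Lambda=q^2Y$. There are three kinds of
columns, $r$ in all.
\begin{itemize}
\item Each point of $\mathbb F_q^2$ has a column with entry $\Lambda$ on the
curves through it and $0$ elsewhere. We then subtract $2\Lambda+1$ from every
entry of one of these columns.
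\item Each curve $u$ has a column equal to $\omega_u$.
\item Each curve $u$ has a column $\pi(u)$, whose entry in row $u$ is chosen
to make that row sum to $h$. If $u$ is a line and $(u,v)$ is secant, the entry
in row $v$ is $y_{uv}+1\in[0,Y]$. The other entries are $0$.
\end{itemize}
Row $u$ differs from $h\mathbf e_{\pi(u)}$ by $O_q(Y)$. So for small $c_q$
this is a cluster with $c=0$. The columns $\omega_u$ make it primitive.

A secant pair has overlap $2\Lambda-(2\Lambda+1)+(y_{uv}+1)=y_{uv}$. Any other
pair has overlap at most $\Lambda-(2\Lambda+1)+q^2Y=-1$. A set of three or
more curves contains two of the same kind, so its overlap is negative too.
Apply Proposition~\ref{prop:cluster}.
\end{proof}

\section{Proof of the complete-interval theorem}

\subsection{Two known results}

We quote the solution of Waring's problem for the polynomial
$x(x+1)\cdots(x+d-1)/d!$.

\begin{theorem}[Nechaev, Chen \cite{Nechaev53,Chen,Nechaev76}]
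\label{thm:waring}
There is an absolute constant $C_0$ such that, for every $d\geq2$, every
positive integer is a sum of at most $C_0d\log d$ numbers $\binom{y+d}d$ with
integers $y\geq0$.
\end{theorem}

The next lemma is \cite[Theorem~2.1(i)]{Shin}. We recall the short argument.

\begin{lemma}[Cyclic suspension]\label{lem:suspension}
Let $A\subset\Z$ be finite, $|A|\geq2$, and $\ell\geq2$. There is a set $A'$
of $|A|+1$ integers with $|gA'|=\sum_{j=0}^{\min(g,\ell-1)}|(g-j)A|$ for all
$g\geq0$.
\end{lemma}

\begin{proof}
Normalize so that $\min A=0$ and $\gcd A=1$. The image of $jA$ in $\Z/\ell\Z$
grows strictly with $j$ until it is the whole group. So some $c\in\ell A$ is
congruent to $1$ modulo $\ell$. Put $A'=\ell\cdot A\cup\{c\}$. A block of
$\ell$ copies of $c$ can be exchanged for $\ell$ elements of $\ell\cdot A$.
Thus $gA'$ is the union of the sets $jc+\ell\cdot((g-j)A)$ with
$0\leq j\leq\min(g,\ell-1)$, and these lie in distinct classes modulo $\ell$.
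\end{proof}

Theorem~\ref{thm:interval} follows at once from the next two propositions.

\subsection{Large sizes}

\begin{proposition}\label{prop:large}
If $k$ exceeds an absolute constant, every integer $N\in[h^{2k/5},M_{h,k}]$
belongs to $\Rcal(h,k)$.
\end{proposition}

\begin{proof}
Let $q$ be the least prime for which $s=q^3(q-1)/2\geq2k+C_0k\log k$. By
Bertrand's postulate, $r=5q^2$ is at most an absolute constant times
$\sqrt{k\log k}$. So we may assume $r\leq k/5$. Put
$\ell_0=\lceil h^{1/5}\rceil$. Given integers
$\ell_1,\ldots,\ell_{k-r}\in[\ell_0,h+1]$, define
\[
 H(y)=\#\{u\in\U_{y,k}:u_i<\ell_i\text{ for }1\leq i\leq k-r\}.
\]
Its generating function is $(1-z)^{-r}\prod_i(1+z+\cdots+z^{\ell_i-1})$.
Suspend the set from Proposition~\ref{prop:design} with degrees
$\ell_1,\ldots,\ell_{k-r}$. This shows that
\begin{equation}\label{eq:H}
 H(h)-\sum_{i=1}^sH(y_i)\in\Rcal(h,k)\qquad(-1\leq y_i\leq c_qh).
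\end{equation}
Since $H(-1)=0$, we may use fewer than $s$ terms.

We need three properties of $H$.
\begin{enumerate}[label=(\alph*)]
\item $H$ is nondecreasing, and $H(y)\leq M_{y,k}$ with equality for
$y<\ell_0$.
\item $(y+1)H(y+1)\leq(y+k)H(y)$ for $y\geq0$. Equivalently, $H(y)/M_{y,k}$ is
nonincreasing.
\item Raising one $\ell_i$ by $1$ multiplies $H(h)$ by at most $1+1/\ell_0$.
\end{enumerate}
Property (a) is clear. For (b), the left side is the sum of $u_t$ over all $t$
and all $u$ counted by $H(y+1)$. When $u_t>0$, the vector $v=u-\mathbf e_t$ is
counted by $H(y)$, and $\sum_t(v_t+1)=y+k$. For (c), the number of counted
vectors with $u_i=j$ is nonincreasing in $j$, since a unit can be moved to the
unrestricted last coordinate.

\emph{First approximation.}
If all $\ell_i=\ell_0$, then $H(h)\leq\ell_0^k(h+1)^{r-1}<N$. If all
$\ell_i=h+1$, then $H(h)=M_{h,k}\geq N$. Raise the $\ell_i$ one unit at a
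time, and stop as soon as $H(h)\geq N$. By (c), the excess $E=H(h)-N$ is at
most $H(h)/\ell_0$. By (b), $H(\lfloor c_qh\rfloor)\gg H(h)$. Hence
$0\leq E<H(\lfloor c_qh\rfloor)$.

\emph{Greedy reduction.}
If $E\geq1$, choose $y$ with $H(y)\leq E<H(y+1)$. Then $0\leq y<c_qh$, and
$E<M_{y+1,k}\leq(y+2)^{k-1}$. By (b),
\[
 0\leq E-H(y)\leq\frac{k-1}{y+1}\,E\leq2kE^{1-1/(k-1)}.
\]
Replace $E$ by $E-H(y)$ and repeat. Since $(1-\frac1{k-1})^{2k}<\frac17$,
after at most $2k$ steps the remainder $E'$ satisfies
$E'\ll h^{(k-1)/7}$. In particular, $E'<M_{\ell_0,k}$.

\emph{Exact completion.}
By Theorem~\ref{thm:waring} with $d=k-1$, the remainder $E'$ is a sum of at
most $C_0k\log k$ numbers $M_{y,k}$. Each has $y<\ell_0$, and so equals $H(y)$
by (a). We have written $H(h)-N$ as a sum of at most $s$ admissible values of
$H$. Now \eqref{eq:H} gives $N\in\Rcal(h,k)$.
\end{proof}

\begin{remark}
The formula $|\Rcal(h,k)|=M_{h,k}-O(h^2)$ needs Theorem~\ref{thm:waring} only
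for integers at least some $E_0=E_0(d)$. For $N\leq M_{h,k}-E_0$, run the
first two steps with $N+E_0$ in place of $N$, and then represent $E'+E_0$.
\end{remark}

\subsection{Small sizes}

\begin{proposition}\label{prop:small}
If $k\geq25$, every integer $N\in[3h^2,h^{2k/5}]$ belongs to $\Rcal(h,k)$.
\end{proposition}

\begin{proof}
Write $N=hD+1-g$ with $0\leq g<h$. Then $3h\leq D\leq h^{2k/5-1}+1$. Put
$b=\lfloor h/(3k)\rfloor$, define $w$ by $b^{w-1}\leq D/3<b^w$, and let
$V=\{0,1,b,\ldots,b^{w-1}\}$. For large $h$ we have $w\leq2k/5+1$. By base-$b$
expansion, every integer in $[0,D]$ is a sum of at most $(w+2)b\leq h/3$
members of $V$. The set
\[
 \{2g+1\}\cup(2\cdot V)\cup(D-V)\subseteq[0,D]
\]
has at most $2w+3\leq k$ elements. Enlarge it to a $k$-set $A$ by adding even
integers from $[0,D]$. We claim that
\[
 hA=\{0,1,\ldots,hD\}\setminus\{1,3,\ldots,2g-1\},
\]
which gives $|hA|=N$.

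Every odd member of $A$ is at least $2g+1$, so the left side is contained in
the right. Conversely, let $x$ belong to the right side. If $x\leq hD/2$, then
\[
 x=jD+\iota(2g+1)+2x',\qquad 0\leq j\leq h/2,\quad\iota\in\{0,1\},\quad
 0\leq x'\leq D.
\]
Here we take $j=0$ if $x<2D$, and otherwise choose $j$ with $D\leq x-jD<2D$.
So $x$ is a sum of at most $h/2+1+h/3\leq h$ members of $A$. If $x>hD/2$, then
$hD-x$ is a sum of at most $h/2+h/3$ members of $V\cup\{D\}\subseteq D-A$.
Both $A$ and $D-A$ contain $0$, so $x\in hA$ in either case.
\end{proof}

\section{Obstructions and remaining questions}

\begin{proof}[Proof of Theorem~\ref{thm:obstructions}]
(i) Normalize so that $\min A=0$, $\max A=D$ and $\gcd A=1$. The set $jA$
meets at least $\min(D,j+1)$ classes modulo $D$. Its least member in each
class lies outside its subset $D+(j-1)A$. Hence
$|jA|-|(j-1)A|\geq\min(D,j+1)$.

Let $D_0$ be an integer with $k\leq D_0\leq\sqrt h$. If $D\geq D_0$, summing
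over $j$ gives $|hA|>hD_0-D_0^2/2\geq hD_0-h/2$. If $D<D_0$, then
$|hA|\leq hD_0-h+1$. So the spectrum misses each of the disjoint intervals
$(hD_0-h+1,\,hD_0-h/2]$.

(ii) Suppose that a four-set has defect $52$. Let $L\subset\Z^4$ be its
rank-two lattice of relations with coordinate sum zero, and put
$\rho(z)=\|z\|_1/2$. For $0\neq z\in L$, there are $M_{h-\rho(z),4}$ pairs in
$\U_{h,4}$ with difference $z$. They are the edges of disjoint paths, so the
defect is at least $M_{h-\rho(z),4}$. As $T(5)=56$, it follows that
$\rho(z)\geq h-4$.

Suppose first that every class of $\U_{h,4}$ modulo $L$ has at most two
members. Then $52=\sum T(h-\rho(z))$, summed over the pairs $\pm z\in L$ with
$0<\rho(z)\leq h$. Since $2h<3(h-4)$, the vectors with $\rho(z)\leq h$ are
distinct modulo $3L$. So there are at most four pairs. But $52$ is not a sum
of at most four of the numbers $1,4,10,20,35$.

Hence some class contains distinct $m_0,m_1,m_2$. Their pairwise overlaps are
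at most $4$, so in each coordinate at most one of them exceeds $4$. Thus
\[
 (h-32)\|\nu\|_1\leq\Bigl\|\sum_i\nu_im_i\Bigr\|_1\leq h\|\nu\|_1
 \qquad(\nu\in\mathbb R^3).
\]
In particular, the differences $m_i-m_j$ span $\mathbb RL$. Every zero-sum
$\nu\in\mathbb R^3$ is within $\ell^1$-distance $4/3$ of an integral one. Since
$2h/3<h-4$, these differences generate $L$. The displayed lower bound gives
property (a) in the proof of Proposition~\ref{prop:cluster}, with roots only.
Property (b) holds because the coordinatewise maximum of $m_0,m_1,m_2$ has sum
at least $3h-48$. The count in that proof therefore gives
\[
 52=T(a)+T(b)+T(c)-T(x),\qquad 0\leq x\leq a,b,c\leq4.
\]
As $52$ is not a sum of two tetrahedral numbers, $x<a,b,c$. If $x\geq1$, then
$T(a),T(b),T(c)$ are multiples of $5$, whereas $52+T(x)\in\{56,62,72\}$. If
$x=0$, then $53$ is a sum of three of the numbers $4,10,20,35$, which is also
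false.
\end{proof}

For $k\geq k_0$, the number of integers missing from the ambient interval now
lies between constant multiples of $h^{3/2}$ and $h^2$. We have not determined
its order, and we have not optimized $k_0$.

\begin{question}[The missing values]
What is the order of $M_{h,k}-|\Rcal(h,k)|$ for large fixed $k$? Is it
$O_k(h^2)$ for every $k\geq4$?
\end{question}

\end{document}
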